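# The A = B relations from a twisted de Rham complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buryak, Guéré and Rossi reduced the strong DR/DZ equivalence to a family of tautological relations A = B. They proved the relations in genus 0 and 1, and the equivalence up to genus 2 for semisimple theories. The relations were later proved in all genera by virtual localization on spaces of relative stable maps. We give a short proof in all genera, in the Chow ring, by classical intersection theory. The geometric input is the Porteous formula for the de Rham complex of one line bundle with connection.

## 1. Introduction

### 1.1. The statement

We work over $\mathbb C$ with rational Chow rings, and "degree" means codimension. On $\overline{\mathcal M}_{g,n+m}$ the markings $p_i$, $i\in N=\{1,\dots,n\}$, $n\ge1$, are *ordinary* and carry positive integer weights $a_i$. The markings $q_1,\dots,q_m$ are *frozen*. Put $a_I=\sum_{i\in I}a_i$ and
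$$\Psi^m=\prod_{i\in N}\frac1{1-a_i\psi_i}.$$
We write every class as $X=X_{\rm low}+X_{\rm high}$, where $X_{\rm low}$ is the part of degree at most $2g-2+m$. We call $X$ *low* if $X_{\rm high}=0$. Gluing maps are denoted by $\xi$.

When $m=1$ we write $q$ for the frozen marking, $\psi_0$ for its cotangent class and $f$ for the map forgetting it. In this case put
$$z=\lambda_g\,\mathrm{DR}_g(-a_N,a_1,\dots,a_n),\qquad W=\frac{z}{1+a_N\psi_0},$$
where $q$ has multiplicity $-a_N$. We recall the definitions of [BGR, §2].

**The A-classes.** Root each stable tree $\Gamma$ for $\overline{\mathcal M}_{g,n+1}$ at the vertex carrying $q$. Give each edge $e$ the total weight $a(e)$ of the markings beyond it. For a vertex $v$ let $\chi(v)=2g(v)-2+\mathrm{val}(v)$, and let $z_v$ be the class $z$ at $v$, with the half-edge towards $q$ frozen. Put
$$\mathbf A=\sum_\Gamma\ \prod_e a(e)\ \prod_v\frac{\chi(v)}{\sum_{v'\succeq v}\chi(v')}\ \ \xi_{\Gamma*}\prod_v z_v ,$$
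where $v'$ runs over $v$ and its descendants. This class is polynomial in $a$ and has no part of degree below $2g$. The class $A^g_d$ is the coefficient of $a^d=\prod a_i^{d_i}$ in $f_*\mathbf A/a_N$. Divisibility by $a_N$ will follow from our proof.

**The B-classes.** Consider stable rooted trees of genus $g$ with markings $1,\dots,n$ and some unlabelled *extra* legs. The root has level 1, its children have level 2, and so on up to the top level $k$. We require:

1. All markings are at level $k$, and every vertex without children carries a marking.
2. The root has no extra leg, and every other vertex has at least one. If a vertex has $j+1$ extra legs, the half-edge of its parent leading to it gets the *exponent* $j$.
3. Every level has a vertex that remains stable without its extra legs.
4. For $l<k$, the exponents at level $l$ sum to at most $2g_l-2$, where $g_l$ is the total genus of the levels $\le l$.

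Give marking $i$ the exponent $d_i$. Take the corresponding monomial in $\psi$-classes, glue, and push forward along the map forgetting the extra legs. The result has degree $|d|=\sum d_i$. The class $B^g_d$ is the sum of these classes with signs $(-1)^{k-1}$. ([BGR] also discards some trees whose contribution vanishes for dimension reasons.) Put $\mathbf B=\sum_d B^g_d\,a^d$.

**Theorem 1.** *If $n\ge1$ and $2g-2+n>0$, then $f_*\mathbf A=a_N\mathbf B_{\rm high}$. That is, $A^g_d=B^g_d$ in $CH^{|d|}(\overline{\mathcal M}_{g,n})$ whenever $|d|\ge 2g-1$.*

**Corollary 2.** *For every cohomological field theory, $F^{\rm DR}=F^{\rm red}$. In particular, the strong DR/DZ equivalence holds in all genera for semisimple theories.*

### 1.2. Previous results

Theorem 1 was conjectured, in cohomology, by Buryak, Guéré and Rossi [BGR]. They showed that it implies Corollary 2 and that both sides satisfy the same string and dilaton equations. They proved it for $g\le1$, and for $g=2$ with $|d|\le4$, which gave the semisimple equivalence up to genus 2.

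Buryak and Shadrin [BS] introduced frozen markings, generalized the conjecture, and proved the cases $n=1$ and $g=0$. Blot, Lewański and Shadrin [BLS1] proved the relations in the Gorenstein quotient, using the equivalence for the trivial theory as an input. Following a method from [BLS2], they also reduced the full statement to a *master relation*. Blot, Sauvaget and Shadrin [BSS] then proved the master relation.

This is the simplest complete proof that I know, and it is the one described in the recent account [BLS3]. It has four parts:

- a rewriting of $B$ by trees with general level structures [BS, BLRS];
- a rewriting of $A$ by rubber maps and Losev–Manin spaces [BLS1];
- a combinatorial equivalence between A = B and the master relation [BLS1];
- virtual localization on the space of stable maps to $\mathbb P^1$ relative to $\infty$ [BSS].

### 1.3. What is new

Theorem 1 and Corollary 2 are therefore known. The contribution of this paper is their proof.

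The main new step is Theorem 3, a Chern class formula for $\lambda_g\mathrm{DR}_g$ that I have not seen elsewhere. It explains the shape of the relations. The bound $2g-2+m$ is the rank of the twisted de Rham cohomology of a curve with $m$ punctures. The class $\lambda_g\mathrm{DR}_g$ is the class of the locus where a flat section exists. The master relation then follows by integrating a function of one variable (Section 3). An associativity identity and a triangularity argument replace the first three parts above (Section 4).

The argument uses no spaces of maps, no localization and no form of Witten's conjecture. It starts from the original definitions and uses no result of [BGR] or of the later papers just cited.

Several ideas are borrowed. The statement of the master relation, and its role as an intermediate step, come from [BLS1, BLS2]. The vanishing of twisted cohomology for non-integral residues is classical; see [EV]. Deriving tautological relations from rank bounds goes back to Mumford [Mu]. The splitting into low and high parts is a Birkhoff factorization, as in [CK].

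### 1.4. What is used

We use standard intersection theory [Fu], which applies to quotient Deligne–Mumford stacks [EG], and Grothendieck–Riemann–Roch for nodal curves [Mu]. We also use three standard facts.

- The class $\lambda_g$ vanishes on the divisor of curves with a non-separating node. So $\lambda_g\gamma$ depends only on the restriction of $\gamma$ to the compact type locus $M^{\rm ct}$.
- On $M^{\rm ct}$, the cycle $\mathrm{DR}_g$ is the pullback of the zero section of the universal Jacobian along the Abel–Jacobi section [MW]. This pullback is a homogeneous polynomial of degree $2g$ in the multiplicities [Ha, GZ]. These facts may be taken as the definition of $z$.
- Forgetting a frozen marking sends $\Psi^{m+1}$ to $a_N\Psi^m$. This is the string equation.

Corollary 2 also needs the descriptions of $F^{\rm DR}$ and $F^{\rm red}$ from which [BGR] starts. They are stated in Section 5.

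## 2. A Chern class formula

Let $m\ge1$ and $M=\overline{\mathcal M}_{g,n+m}$. Let $\pi\colon C\to M$ be the universal curve, $\omega$ its relative dualizing sheaf and $\mathbb E=\pi_*\omega$. Put $Q=\sum q_j$ and $K=c_1(\omega(Q))$. Then $K\cdot q_j=0$.

A *tail* $\tau=(h,I)$, with $\emptyset\ne I\subset N$, is the type of a boundary divisor
$$\iota_\tau\colon M'\times M''\to M .$$
Here $M''$ parametrizes a genus $h$ piece with markings $I$, and $M'$ parametrizes the rest of the curve, including all frozen markings. Let $C_\tau\subset C$ be the divisor swept out by the genus $h$ pieces. Define
$$D=\sum_{i\in N}a_ip_i+\sum_{\tau=(h,I)}a_IC_\tau,\qquad \Theta=\exp\pi_*\big(K\log(1+D)\big).$$

**Theorem 3.** *We have $\Theta_{\rm high}=0$ if $m\ge2$, and $\Theta_{\rm high}=W$ if $m=1$.*

For example, there are no tails when $g=n=m=1$. The theorem then says that $a^2\psi_1^2=\lambda_1\mathrm{DR}_1(-a,a)$, and both sides have integral $a^2/24$.

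### Step 1. Θ is a total Chern class

Put $\mathcal L=\mathcal O_C(D-a_Nq_1)$ and $\ell=c_1(\mathcal L)$. The relative Todd class is $c_1(\omega)/(e^{c_1(\omega)}-1)$ plus a class supported on the nodes, and $c_1(\omega)$ kills the latter. By Grothendieck–Riemann–Roch,
$$\mathrm{ch}\big(R\pi_*(\mathcal L\otimes\omega)-R\pi_*\mathcal L\big)=\pi_*\big(e^\ell c_1(\omega)\big).$$
Replacing $\omega$ by $\omega(Q)$ adds $\pi_*(e^\ell Q)$. Hence
$$\mathcal H=R\pi_*(\mathcal L\otimes\omega(Q))-R\pi_*\mathcal L$$
has Chern character $\pi_*(e^\ell K)=\pi_*(e^DK)$. Since $c=\exp\sum_{j\ge1}(-1)^{j-1}(j-1)!\,\mathrm{ch}_j$, we get
$$\operatorname{rank}\mathcal H=2g-2+m,\qquad c(\mathcal H)=\Theta. \tag{1}$$

### Step 2. A space of connections with the same Chow ring

Put $b_1=1/m-1$ and $b_j=1/m$ for $j>1$. Their sum is zero, and no nonempty proper subsum is an integer.

Let $V\to M$ parametrize the sections $\alpha$ of $\omega(Q+\sum p_i)$ on a fibre that have residue $a_i$ at $p_i$, residue $b_1-a_N$ at $q_1$, and residue $b_j$ at $q_j$ for $j>1$. It is a torsor under $\mathbb E$, so $CH^*(V)=CH^*(M)$.

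Over $V$, the formula $\nabla s=ds+s\alpha$ defines a relative connection
$$\nabla\colon\mathcal L\to\mathcal L\otimes\omega(Q).$$
Indeed, if the meromorphic function $e$ generates $\mathcal L$ locally, then $\nabla e=(\alpha+d\log e)\,e$. This gives the following residues.

- At $p_i$ there is no pole. At $q_j$ the residue is $b_j$.
- At a branch of a non-separating node, the residue is that of $\alpha$.
- At a separating node with frozen markings on both sides, the residue is not an integer. By the residue theorem it is, up to sign and modulo $\mathbb Z$, a nonempty proper subsum of the $b_j$.
- At any other separating node the residue is zero. To see this, let $I$ be the possibly empty set of markings on the side without frozen markings. Write the node as $xy=t$, with $x$ the coordinate on that side. There $\alpha$ has residue $-a_I$, and $e=y^{-a_I}$ up to a factor from the base. So $d\log e=a_I\,dx/x$.

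Choose $c$ bounding $|\deg\mathcal L|$ on all components of all fibres. Let $U\subset V$ be the open set where no residue of $\alpha$ at a non-separating node is an integer in $[-c,c]$. Then
$$CH^*(U)=CH^*(M). \tag{2}$$

To prove (2), let $V'$ be the pullback of $V$ to $\overline{\mathcal M}_{g-1,n+m+2}$. Let $\rho\colon V'\to\mathbb A^1$ be the residue at the first branch of the glued node. It is a nonconstant affine function on each fibre. Thus $\{\rho=k\}$ is an affine bundle over $\overline{\mathcal M}_{g-1,n+m+2}$, and every Chow class on it is a restriction from $V'$. It is also a principal divisor in $V'$, so all these classes push forward to zero. Finitely many such divisors cover $V\setminus U$ under the finite map $V'\to V$. The excision sequence now gives (2).

### Step 3. Flat sections

**Claim.** *Suppose that at a point of $U$ the bundle $\mathcal L$ or $\mathcal L^{-1}$ has a nonzero flat section $s$. Then $m=1$, the curve is of compact type, and $s$ vanishes nowhere.*

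Take a component on which $s\not\equiv0$. At each point of its normalization, the order of $s$ is minus the residue of the connection. So all residues on this component are integers in $[-c,c]$. By Step 2, every node on it is separating and has residue zero. Hence $s$ is nonzero at these nodes, and therefore on the neighbouring components.

By connectedness this applies to every component. In particular $b_1$ is an integer. So $m=1$ and all residues are zero, which proves the claim.

Now consider the complex $R\pi_*[\mathcal L\xrightarrow{\nabla}\mathcal L\otimes\omega(Q)]$ on $U$. Since $\nabla$ is linear over the base, this complex is perfect and commutes with base change.

On a fibre, its $H^0$ is the space of flat sections of $\mathcal L$. Its $H^2$ is the cokernel of $\nabla\colon H^1(\mathcal L)\to H^1(\mathcal L\otimes\omega(Q))$. Exact forms have no residues, so the Serre dual of this map is minus the dual connection
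$$H^0(\mathcal L^{-1}(-Q))\to H^0(\mathcal L^{-1}\otimes\omega).$$
The latter is injective by the claim, so $H^2=0$ on every fibre.

Since $U$ has the resolution property, the complex is represented by a map of vector bundles
$$\phi\colon E^0\to E^1,\qquad E^1-E^0=\mathcal H .$$
After any base change, $\ker\phi$ is the sheaf of flat sections of $\mathcal L$.

If $m\ge2$, the claim shows that $\phi$ is injective on every fibre. Then $\mathcal H$ is the class of a vector bundle of rank $2g-2+m$. By (1) and (2), this proves Theorem 3 for $m\ge2$.

### Step 4. The degeneracy locus for m = 1

Let $p\colon\mathbb P\to U$ be the bundle of lines in $E^0$, and put $H=c_1(\mathcal O(1))$. The map $\phi$ gives a section of $E^1(1)$. Let $Z$ be its zero scheme and $\zeta\in CH_*(Z)$ its localized top Chern class. By (1), $\zeta$ has dimension $\dim M-g$, and the projective bundle formula gives
$$p_*(H^k\zeta)=c_{2g+k}(E^1-E^0)=\Theta_{2g+k}\qquad(k\ge0). \tag{3}$$

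On compact type curves $\mathcal L$ has degree zero on every component, and it defines the Abel–Jacobi section $\sigma$. We show that $Z\to M$ identifies $Z$, with its scheme structure, with $\sigma^{-1}(0)\subset M^{\rm ct}$.

An $S$-point of $Z$ consists of a map $S\to U$, a line bundle $\mathcal N$ on $S$, and a map $\pi^*\mathcal N\to\mathcal L_S$ that is killed by $\nabla$ and is nonzero on each fibre. By the claim, $S$ maps to $M^{\rm ct}$ and $\pi^*\mathcal N\to\mathcal L_S$ is an isomorphism.

Conversely, over a map $S\to\sigma^{-1}(0)$ we have $\mathcal L_S\cong\pi^*\mathcal N$. There is a unique connection $\mathcal L_S\to\mathcal L_S\otimes\omega$ killing the sections of $\mathcal N$. Connections form a torsor under $\mathbb E$, so this one comes from a unique lift $S\to V$. The lift lands in $U$ because the curves have compact type. The two constructions are inverse to each other.

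Thus $\mathcal L\cong\pi^*\mathcal O(-1)$ over $Z$. Restricting this isomorphism to the section $q$ gives
$$H|_Z=-a_N\psi_0. \tag{4}$$
The isomorphism also gives, in the K-theory of $Z$,
$$E^1(1)-E^0(1)=R\pi_*\omega(q)-R\pi_*\mathcal O=\mathbb E+\mathbb E^\vee-1 .$$
Since $T_{\mathbb P/M}=\mathbb E+E^0(1)-1$, we obtain $E^1(1)=\mathbb E^\vee+T_{\mathbb P/M}$ on $Z$.

We now compare Segre classes, as in [Si]. For a closed embedding of $Z$ in a smooth $X$, the class $c(T_X)\cap s(Z,X)$ does not depend on $X$ [Fu, Example 4.2.6]. With [Fu, Proposition 6.1(a)] this gives
$$\zeta=\{c(E^1(1))\cap s(Z,\mathbb P)\}_{\dim M-g}=\{c(\mathbb E^\vee)\cap s(Z,M^{\rm ct})\}_{\dim M-g}.$$
The normal bundle of the zero section of the Jacobian is $\mathbb E^\vee$. So the right side is the refined intersection of $\sigma$ with the zero section. Therefore $\zeta$ pushes forward to $\mathrm{DR}_g$ on $M^{\rm ct}$.

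### Step 5. The factor $\lambda_g$

Let $Y\subset Z$ be closed and integral. Let $\overline Y$ be its closure in $M$ and $Y'$ its closure in $V$. We first check that $Y'\to M$ is proper. It suffices to test discrete valuation rings whose generic point maps to the dense open subset $Y$ of $Y'$.

Take a stable curve over such a ring, with uniformizer $t$. On each component of the generic fibre, the flat section gives $\alpha=-du/u$ for a rational function $u$. At the generic point of any component of the special fibre, we can multiply $u$ by a power of $t$ to make it a unit. This does not change the relative form $du/u$, so $\alpha$ is regular there. The special fibre is reduced, so $\alpha$ extends to a section of $\omega(q+\sum p_i)$ on the whole family. This proves properness.

The torsor $V\times_MY'\to Y'$ has a tautological section, whose class is $c_g(\mathbb E)=\lambda_g$. Push this equality forward along the proper map $V\times_MY'\to V$. Since $Y'\to\overline Y$ is birational, we get
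$$[Y']=\lambda_g[\overline Y]\quad\text{in }CH^*(V)=CH^*(M).$$
Restrict to $U$ and apply this to the components of a cycle representing $\zeta$. By Step 4 we find $p_*\zeta=\lambda_g\mathrm{DR}_g=z$. Now (2), (3) and (4) give $\Theta_{2g+k}=(-a_N\psi_0)^kz$, which completes the proof of Theorem 3. ∎

## 3. The master relation

An *$m$-family* $X$ assigns a class $X_g(a)$ on $\overline{\mathcal M}_{g,n+m}$ to each $g$ and each nonempty list of weights in the stable range, compatibly with relabelling the ordinary markings. We write $\chi X$ for the family multiplied by $\chi=2g-2+n+m$.

A *star* is a stable rooted tree with $k\ge0$ non-root vertices, all adjacent to the root. The root has genus $g_0$ and carries the frozen markings and a set $I_0$ of ordinary markings. The other vertices have genera $h_j$ and carry nonempty sets $I_j$. We identify a star with its set of tails $(h_j,I_j)$.

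For an $m$-family $X$ and a 1-family $Y$, define the $m$-family
$$(X*Y)_g(a)=\sum_{\rm stars}\xi_*\Big(X_{g_0}\big((a_i)_{i\in I_0},a_{I_1},\dots,a_{I_k}\big)\prod_{j=1}^k a_{I_j}Y_{h_j}\big((a_i)_{i\in I_j}\big)\Big).$$
Each node is ordinary for $X$ and frozen for $Y$. One can think of $X*Y$ as the substitution of $\mathrm{id}+Y$ into $X$. The operation is linear in $X$ and has three further properties.

**(a) Associativity.** We have $(X*Y)*Y'=X*(Y'+Y*Y')$. Both sides sum over trees with root $X$, some $Y$-vertices attached to the root, and some $Y'$-vertices attached to the root or to $Y$-vertices. The edge weights agree.

**(b) Triangularity.** The class $X*Y$ equals $X$ plus terms involving $X$ at smaller $\chi$. So $X\mapsto X*Y$ is bijective.

**(c) Degrees.** If $Y$ is low, then $X*Y$ is low if and only if $X$ is low. Indeed, a genus $h$ tail together with its edge adds at most $2h$ to the degree. This gives one direction, and induction on $\chi$ gives the other.

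**Proposition 4 (the master relation of [BLS1, BSS]).** *Put $P^m=\Psi^m*(-W)$. Then $P^m$ is low for $m\ge2$, and $P^1-W$ is low.*

*Proof.* By Theorem 3 it suffices to show that $\Theta-P^m$ is low. We compute $\Theta$ by adding the divisors $C_\tau$ one at a time.

For a set $\mathcal T$ of tails, define $D_{\mathcal T}$ and $\Theta_{\mathcal T}$ like $D$ and $\Theta$, using only the tails in $\mathcal T$. The sections $p_i$ are disjoint, and $K$ and $p_i$ restrict on $p_i$ to $\psi_i$ and $-\psi_i$. Hence $\Theta_\emptyset=\Psi^m$.

Order tails by $(h',I')\le(h,I)$ if $h'\le h$ and $I'\subset I$. Let $\mathcal T$ be downward closed, and let $\tau=(h,I)$ be maximal in $\mathcal T$. Put
$$D(w)=D_{\mathcal T\setminus\tau}+wC_\tau,\qquad \Theta(w)=\exp\pi_*\big(K\log(1+D(w))\big).$$

Over $M'\times M''$ the curve has two pieces $C'$ and $C''$. Regard the node as frozen on both, with cotangent classes $\psi'$ and $\psi''$. Then $K$ restricts to the corresponding classes $K'$ and $K''$, and these kill the node sections.

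A tail in $\mathcal T\setminus\tau$ that occurs on the same curve as $\tau$ lies inside $\tau$ or is disjoint from it. All tails inside $\tau$ belong to $\mathcal T$. Modulo the node sections, $C_\tau$ restricts to $0$ on $C'$ and to $-\psi'-\psi''$ on $C''$. So, modulo the node sections,
$$1+D(w)|_{C'}=1+D_{\mathcal T'},\qquad 1+D(w)|_{C''}=y+D'',\qquad y=1-w(\psi'+\psi'').$$
Here $\mathcal T'$ is the set of tails of $M'$ that lie in $\mathcal T$, and $D''$ is the full divisor $D$ for $M''$.

Let $\Theta''$ and $z''$ be the classes $\Theta$ and $z$ on $M''$. Since $K''$ has fibre degree $2h-1$, Theorem 3 gives
$$T(y):=\exp\pi_*\big(K''\log(y+D'')\big)=\sum_{j\ge0}\Theta''_j\,y^{2h-1-j}=\sum_{j=0}^{2h-1}\Theta''_j\,y^{2h-1-j}+\frac{z''}{y+a_I\psi''}.$$
We have $\iota_\tau^*\Theta(w)=\Theta_{\mathcal T'}\,T(y)$. Differentiating the definition of $\Theta(w)$ and using the projection formula, we find
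$$\frac{d\Theta(w)}{dw}=\Theta(w)\cdot\iota_{\tau*}\pi_*\frac{K''}{y+D''}=\iota_{\tau*}\Big(\Theta_{\mathcal T'}\,\frac{dT}{dy}\Big).$$
Integrating from $w=0$ to $w=a_I$ gives $\Theta_{\mathcal T}=\Theta_{\mathcal T\setminus\tau}+\iota_{\tau*}(\Theta_{\mathcal T'}\Delta_\tau)$, where
$$\Delta_\tau=\int_0^{a_I}\frac{dT}{dy}\,dw=r_\tau-\frac{a_I\,z''}{(1-a_I\psi')(1+a_I\psi'')}. \tag{5}$$
The term $r_\tau$ comes from the derivative of the polynomial part of $T$. It lies in $CH^*(M'')[\psi']$ and has degree at most $2h-2$.

The set $\mathcal T'$ is again downward closed, and $\Theta_{\mathcal T'}=1$ if $M'$ has no ordinary markings. Induction on $|\mathcal T|$ therefore expresses $\Theta_{\mathcal T}$ as a sum over the stars with tails in $\mathcal T$. For the set of all tails, this reads
$$\Theta=\sum_{\rm stars}\xi_*\Big(\prod_{i\in I_0}\frac1{1-a_i\psi_i}\prod_{j=1}^k\Delta_{\tau_j}\Big).$$
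Expand by (5), and group the terms according to the set of tails that contribute $r_\tau$. The remaining tails contribute exactly the summands of $\Psi*(-W)$. So
$$\Theta=\sum_{\rm stars}\xi_*\Big(P^{m+k}_{g_0}\big((a_i)_{i\in I_0}\big)\prod_{j=1}^k r_{\tau_j}\Big).$$
Here the $k$ nodes are frozen at the root, and $P^{m+k}=1$ if $I_0=\emptyset$.

The term with $k=0$ is $P^m$. If $k\ge1$, the root has at least two frozen markings and fewer than $n$ ordinary ones, so its class is low by induction on $n$. Such a term has degree at most
$$(2g_0-2+m+k)+k+\sum_j(2h_j-2)=2g-2+m .$$
Hence $\Theta-P^m$ is low. ∎

## 4. Proof of Theorem 1

We show that $\mathbf A$ and $\mathbf B$ each satisfy a simple equation, and then compare the two.

**Lemma 5.** $\mathbf A=W*\mathbf A$.

*Proof.* We first derive a special case of [BSSZ, Theorem 4]:
$$a_N\psi_0\,\chi z=\sum_{\tau=(h,I)}a_I\,\iota_{\tau*}(z\times\chi z). \tag{6}$$
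In the first factor the node is an ordinary marking of weight $a_I$.

The class $K+\sum p_i$ is trivial along all markings and has degree $2h-1+|I|$ on a tail. Hence
$$\pi_*\Big(\big(K+\sum p_i\big)\,\ell\Big)=\sum_\tau a_I(2h-1+|I|)\,\iota_{\tau*}1 .$$
Over $Z$ we have $\ell=\pi^*(a_N\psi_0)$, so the left side acts on $\zeta$ as $(2g-1+n)a_N\psi_0$. Push forward to $M^{\rm ct}$ and multiply by $\lambda_g$. Finally, $\iota_\tau^*z=z\times z$, because the Jacobian, the section $\sigma$ and the Hodge bundle all split along $\iota_\tau$. This proves (6).

Removing the root from the trees that define $\mathbf A$ gives
$$\chi\mathbf A=(\chi z)*\mathbf A. \tag{7}$$
Now compute $\chi(z*\mathbf A)$, using the additivity of $\chi$ over the vertices of a star. The root contributes $(\chi z)*\mathbf A$. In each other term one tail carries $\chi\mathbf A$, which we expand by (7). These terms sum to $X*\mathbf A$, where $X$ is the right side of (6). Therefore
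$$\chi(z*\mathbf A)=(1+a_N\psi_0)\big((\chi z)*\mathbf A\big)=(1+a_N\psi_0)\,\chi\mathbf A .$$
Divide by $\chi(1+a_N\psi_0)$. ∎

**Lemma 6.** $\Psi^0=\mathbf B_{\rm high}+\mathbf B_{\rm low}*\Psi^1$.

*Proof.* Let $\mathbf B^{[k]}$ be the unsigned contribution of the trees with $k$ levels. Then $\mathbf B^{[1]}=\Psi^0$.

Cut the top level off a tree with $k+1$ levels. What remains is a tree with $k$ levels, whose markings are the cut half-edges with their exponents. Condition 4 at level $k$ says exactly that its class is low.

Consider a removed vertex with markings $I$ and $j+1$ extra legs. Sum over the exponents of its markings and forget its extra legs. There are two cases.

- If it remains stable, it contributes $a_I^{\,j}\cdot a_I\Psi^1$, by the string equation.
- Otherwise it has genus 0 and $I=\{i\}$. It is contracted, and it contributes $\int_{\overline{\mathcal M}_{0,j+3}}(1-a_i\psi_i)^{-1}=a_i^{\,j}$.

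In both cases, summing over $j$ gives the cut half-edge the weight $a_I$. Condition 3 excludes only the term in which all removed vertices are contracted. Hence
$$\mathbf B^{[k+1]}=\mathbf B^{[k]}_{\rm low}*\Psi^1-\mathbf B^{[k]}_{\rm low}.$$
The alternating sum over $k$, which is finite for fixed $g$ and $n$, gives $\mathbf B=\Psi^0-\mathbf B_{\rm low}*\Psi^1+\mathbf B_{\rm low}$. ∎

*Proof of Theorem 1.* By Proposition 4, the family $L=\Psi^1*(-W)-W$ is low. By (a) and Lemma 5,
$$L*\mathbf A=\Psi^1*(\mathbf A-W*\mathbf A)-W*\mathbf A=\Psi^1-\mathbf A .$$
By (b) and (c), there is a low family $G$ with $G*L=L$. Using (a) again,
$$G*\Psi^1=G*(\mathbf A+L*\mathbf A)=(G*L)*\mathbf A=L*\mathbf A .$$
Thus
$$\Psi^1=\mathbf A+G*\Psi^1. \tag{8}$$

A low 1-family vanishes in genus 0. So every root that contributes to $G*\Psi^1$ has positive genus and stays stable when $q$ is forgotten. Applying $f_*$ to (8) and dividing by $a_N$ gives
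$$\Psi^0=\frac{f_*\mathbf A}{a_N}+\frac{f_*G}{a_N}*\Psi^1 .$$
Here $f_*\mathbf A$ lies in degrees at least $2g-1$, and $f_*G$ lies in degrees at most $2g-2$.

The map $X\mapsto X_{\rm high}+X_{\rm low}*\Psi^1$ is the identity plus terms involving smaller $\chi$, so it is injective. Comparing with Lemma 6 gives $f_*\mathbf A=a_N\mathbf B_{\rm high}$ for all positive integer weights. Both sides are polynomials in $a$, so they are equal as polynomials. ∎

**Remark.** The generalized relations of [BS] follow too. There, $\mathbf B^m$ is defined with $m$ frozen markings at the root and with the bound $2g_l-2+m$ in condition 4. The proof of Lemma 6 gives $\Psi^m=\mathbf B^m_{\rm high}+\mathbf B^m_{\rm low}*\Psi^1$. For $m=1$, comparison with (8) gives $\mathbf B^1_{\rm high}=\mathbf A$. For $m\ge2$, take the low family $G^m$ with $G^m*L=P^m$. Then $\Psi^m=P^m*\mathbf A=G^m*\Psi^1$, so $\mathbf B^m_{\rm high}=0$.

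## 5. Consequences

### 5.1. Proof of Corollary 2

Let $c_{g,n}$ be a cohomological field theory with basis $e_\alpha$, unit $e_1$, metric $\eta$ and potential $F(t,\varepsilon)$. Put
$$w^\alpha_k=\eta^{\alpha\mu}\,\partial_{t^\mu_0}\big(\partial_{t^1_0}\big)^{k+1}F,\qquad \tilde w^\alpha_k=w^\alpha_k-\delta^{\alpha,1}\delta_{k,1}.$$
Call a monomial $\varepsilon^{2g}\prod t^{\alpha_i}_{d_i}$ *low* if $|d|\le2g-2$. We use the following results of Buryak, Dubrovin, Guéré and Rossi.

- The reduced potential is $F^{\rm red}=F+\mathcal P(w)$. Here $\mathcal P$ is the unique differential polynomial of degree $-2$, for $\deg w_k=k$ and $\deg\varepsilon=-1$, such that $F^{\rm red}$ has no low monomials. For semisimple theories, the strong DR/DZ equivalence is equivalent to $F^{\rm DR}=F^{\rm red}$ [BDGR1].
- The DR potential $F^{\rm DR}$ has no low monomials [BDGR1]. Its other correlators are given by [BDGR2, §6]:
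$$a_N\sum_d\Big\langle\prod_i\tau_{d_i}(e_{\alpha_i})\Big\rangle^{\rm DR}_ga^d=\int_{\overline{\mathcal M}_{g,n+1}}\mathbf A\cdot c_{g,n+1}\Big(e_1\otimes\bigotimes_i e_{\alpha_i}\Big).$$

By the unit axiom and Theorem 1, $F^{\rm DR}$ is the generating series of the integrals of $\mathbf B_{\rm high}$ against $c_{g,n}$. Let $\mathcal R$ be the corresponding series for $\mathbf B_{\rm low}$, plus $F|_{t=0}$. It has only low monomials.

By the unit axiom and the string equation, $\tilde w^\alpha_k-t^\alpha_k$ is the generating series of the integrals of $a_N^{k+1}\Psi^1$ against $c_{g,n+1}$, with $\eta^{\alpha\mu}e_\mu$ at the frozen marking. By the splitting axiom, the operation $*\,\Psi^1$ therefore becomes the substitution $t\mapsto\tilde w$. Integrating Lemma 6 gives
$$F=F^{\rm DR}+\mathcal R(\tilde w).$$

Written in the variables $\tilde w$, the series $\mathcal P(w)$ also has only low monomials. Hence $F^{\rm red}-F^{\rm DR}=\mathcal Q(\tilde w)$ for a series $\mathcal Q$ with only low monomials. The difference $\tilde w-t$ has order at least two in $(t,\varepsilon)$. If $\mathcal Q$ were nonzero, its terms of least order would therefore survive in $\mathcal Q(\tilde w)$. But $F^{\rm red}-F^{\rm DR}$ has no low monomials. So $\mathcal Q=0$. ∎

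### 5.2. The remaining results of [BGR]

The special cases of A = B proved in [BGR] are contained in Theorem 1. The conclusions that [BGR] derives from A = B, or from a subset of these relations, now hold unconditionally. It remains to recover the explicit string and dilaton equations. By Theorem 1 it suffices to prove them for $\mathbf B_{\rm high}$.

Let $\pi$ now forget an additional ordinary marking, of weight $b$. Let $\delta_i$ be the divisor where it meets $p_i$. For a family $X$ that is polynomial in the weights, put
$$\mathcal SX=X(a,0)-\Big(1+\sum_ia_i\delta_i\Big)\pi^*X(a),\qquad \mathcal DX=\pi_*\,\partial_bX(a,b)\big|_{b=0}.$$
The equations of [BGR, §§4.3, 4.5] are the coefficients of
$$\mathcal S\mathbf B_{\rm high}=0,\qquad(\mathcal D-\chi)\mathbf B_{\rm high}=0 .$$

The classes $\Psi^m$ satisfy both equations, by the usual comparison of cotangent lines. This settles genus 0, where $\mathbf B=\Psi^0$. For $g\ge1$, apply the two operators to Lemma 6 and sort the stars by the position of the new marking. We obtain
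$$0=\mathcal S\mathbf B_{\rm high}+\big(\mathbf B_{\rm low}(\,\cdot\,,0)-\pi^*\mathbf B_{\rm low}\big)*\Psi^1, \tag{9}$$
$$0=(\mathcal D-\chi)\mathbf B_{\rm high}+\big((\mathcal D+\deg-(2g-2))\,\mathbf B_{\rm low}\big)*\Psi^1. \tag{10}$$
In (9) the new marking is frozen. In (10), $\deg$ multiplies each homogeneous part by its degree, and $g$ is the genus of the root class.

For (9), the terms with the new marking on an existing tail cancel because $\mathcal S\Psi^1=0$. A new rational tail carrying only $p_i$ and the new marking cancels the term $a_i\delta_i$ at the root.

For (10), consider an ordinary half-edge of the root whose weight occurs to the power $j$. Placing the new marking behind it multiplies the term by $j+1+\chi(\text{tail})$, where $\chi(\text{tail})=0$ for a leg. These factors sum to $\deg+\chi-(2g_0-2)$. In both computations, a tail carrying only the new marking contributes zero.

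In (9) the first term lies in degrees $\ge2g-1$, and the root class lies in degrees $\le2g-2$. In (10) the corresponding bounds are $\ge2g-2$ and $\le2g-3$. By triangularity and induction on $\chi$, both terms vanish in each equation. ∎
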